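\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{dml}{Dynamical Mordell--Lang Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lt}{\mathbb L^2}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dynamical Mordell--Lang for the affine plane]{A short proof of the dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane}
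\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xie's theorem that every polynomial endomorphism of the affine plane over $\Qb$ satisfies the dynamical Mordell--Lang conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{The dynamical Mordell--Lang conjecture}
Ghioca and Tucker \cite{GT} predicted that an orbit can only return to a subvariety in a periodic pattern.

\begin{dml}
If $f$ is an endomorphism of a complex quasi-projective variety $X$, then for each $p\in X(\C)$ and each closed subvariety $Y$, the return set $\{n\in\N\mid f^n(p)\in Y\}$ is a finite union of arithmetic progressions.
\end{dml}

A single integer counts as a progression. For linear maps the statement is the Skolem--Mahler--Lech theorem.

\subsection{The main result and comparison to previous results}
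We reprove the main theorem of \cite{X17}.

\begin{thm}[Xie]\label{main}
Let $f$ be a polynomial endomorphism of $\A^2_{\Qb}$. For every irreducible curve $C\subset\A^2_{\Qb}$ and every $p\in\A^2(\Qb)$, the set $\{n\in\N\mid f^n(p)\in C\}$ is a finite union of arithmetic progressions.
\end{thm}

The conjecture was proved for \'etale maps by Bell, Ghioca and Tucker \cite{BGT}, and for birational polynomial maps of the plane by Xie \cite{X14}. The proof of Theorem \ref{main} in \cite{X17} fills a volume of Ast\'erisque. It uses both of these results, a potential theory on the valuative tree, a construction of polynomials with prescribed valuations, the spectral theorem of \cite{BFJ}, and the dynamical compactifications and normal forms of \cite{FJ11}. Xie later extended the theorem to $\C$ \cite{X23}.

We know of no other proof of Theorem \ref{main}. The closest recent work is that of Yang and Zheng on endomorphisms of $\A^N$ which extend to $\PP^N$. They settle the case of curves with two places at infinity \cite{YZ2}, and that of curves with one place under a condition on the multiplicities at infinity \cite{YZ1,YZ3}.

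The proof below uses none of the results just listed. Apart from classical facts, such as the theorems of Siegel, Northcott and Strassmann, it has three inputs:
\begin{itemize}
\item the valuative tree at infinity with its intersection form (Section \ref{sectree} and \S\ref{secval});
\item the existence of an eigenvaluation (Theorem \ref{eigen});
\item Jelonek's description of the set over which $f$ is not finite (Theorem \ref{jelonek}).
\end{itemize}
The first two are due to Favre and Jonsson and are also background for \cite{X17}.

\subsection{Overview of the proof of the main theorem}
The first step is Xie's. A counterexample gives distinct curves $\cdots\to C_2\to C_1\to C_0$, each containing infinitely many points of a Zariski dense orbit. By Siegel's theorem we may assume that their normalizations are all $\Gm$ or all $\A^1$.

\smallskip\noindent{\em 1) Two places at infinity.}
This case causes most of the subcases in \cite{X17}. We treat it without studying the dynamics at infinity. At one good prime, all the parametrizations of the $C_j$ are integral. It follows that some point of the orbit has $\ell$-adic integral preimages of every order. This is enough for Skolem's method, even when $f$ is ramified.

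\smallskip\noindent{\em 2) One place at infinity.}
Each $C_j$ defines a single valuation $v_j$, and we study the set $\Omega$ of cluster points of this sequence. Since the curves are distinct, the points of $\Omega$ have nonnegative skewness. Their dynamics is therefore controlled by one consequence of the Hodge index theorem,
\[
(f_*Z)^2\geq\la_2\,Z^2,
\]
where $\la_2$ is the topological degree of $f$. We first show that $\Omega$ contains no eigenvaluation. Let $\la$ be the eigenvalue of an eigenvaluation.

{\em 2a) If $\la^2=\la_2$,} the inequality says that $f$ does not expand a tree metric. A recurrence argument then finds an eigenvaluation of $f^2$ in $\Omega$.

{\em 2b) If $\la^2>\la_2$,} the inequality forces $\Omega$ to be a single point. This yields a linear inequality between three consecutive heights along an orbit, which prevents the orbit from returning to $C_j$ infinitely often.

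\subsection{More remarks about the techniques}
Besides the backward sequence of curves, we take from \cite{X17} the use of B\'ezout's theorem to separate branches at infinity, the use of the Northcott property on an invariant divisor, and the division into a resonant and a non-resonant case. Lemma \ref{skolem} adapts Poonen's proof \cite{Po} of the interpolation lemma of \cite{Be,BGT}. Gauss norms of Laurent parametrizations also appear in \cite{YZ2}, where they serve to bound heights and supports. Limits of the valuations $v_j$ are used in \cite{YZ3}, and \eqref{slope} is a form of the ``triangle inequality'' of \cite{YZ1,YZ3}. The estimates of \S\ref{secineq} are elementary substitutes for the spectral argument of \cite{BFJ} and \cite[Theorem 2.4]{FJ11}. Section \ref{secnonres} is in the spirit of Silverman's height inequality for H\'enon maps \cite{Si} and of Xie's recursive inequalities \cite{X24}.

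\subsection{The plan of the paper}
Part 1 recalls the valuative tree and proves the inequality above with three consequences. Part 2 constructs the curves $C_j$ and treats case 1). Part 3 treats case 2).

\part{Preliminaries}

In this part the base field is $\C$. Section \ref{sectree} and \S\ref{secval} recall standard material from \cite[\S7 and Appendix A]{FJ07} and \cite[\S\S1--2 and Appendix A]{FJ11}.

\section{The valuative tree at infinity}\label{sectree}

\subsection{The tree}
Let $V$ be the set of valuations $v:\C[x,y]\to\R\cup\{+\infty\}$ which are trivial on $\C^*$ and satisfy $\min\{v(x),v(y)\}=-1$. It is compact for pointwise convergence. For the pointwise order it is a tree with root $-\deg$. We write $v\wedge v'$ for the infimum and $[v,v']$ for the segment between two points. Two points of $V\setminus\{v\}$ lie in the same \emph{direction} at $v$ if the segment between them avoids $v$. Directions are open sets, and the retraction onto a finite subtree is continuous.

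The \emph{skewness} $\al:V\to[-\infty,1]$ is upper semicontinuous, and $\al(-\deg)=1$. It is continuous and strictly decreasing on each segment $[-\deg,v]$. A branch $\gamma$ of a curve at infinity defines a maximal point $v_\gamma$, with $\al(v_\gamma)=-\infty$. For a nonzero polynomial $P$,
\begin{equation}\label{branches}
v(P)=-\sum_\gamma m_\gamma\,\al(v\wedge v_\gamma).
\end{equation}
Here $\gamma$ runs over the branches at infinity of $\{P=0\}$, and the $m_\gamma$ are positive integers with sum $\deg P$. We put
\[
V^+=\{v\in V\mid \al(v)\geq0\},\qquad \dist(v,v')=2\al(v\wedge v')-\al(v)-\al(v').
\]
The functions $\al(\,\cdot\wedge s)$ are continuous, and $1$-Lipschitz for $\dist$. By \eqref{branches}, a sequence converges to $w$ if its distance to $w$ tends to $0$, or if its terms lie in pairwise distinct directions at $w$.

\subsection{Divisorial valuations}\label{secdiv}
A \emph{compactification} is a surface $X$ obtained from $\PP^2$ by point blow-ups outside $\A^2$. A component $E\simeq\PP^1$ of $X\setminus\A^2$ defines a \emph{divisorial} valuation $v_E=b_E^{-1}\ord_E\in V$, where $b_E$ is a positive integer. These valuations are dense in every segment. At any other point of $V$ there are at most two directions.

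The directions at $v_E$ are indexed by the points $q\in E$. A valuation with center $q$ on $X$ lies in the direction $q$. The converse holds unless $q$ is a node of $X\setminus\A^2$. The valuations whose center is contained in $E$ form a neighborhood of $v_E$.

Take local coordinates $(z_1,z_2)$ at $q$ with $E=\{z_1=0\}$ and $X\setminus\A^2\subset\{z_1z_2=0\}$. Let $v_{q,t}$ be the monomial valuation with weights $(1,t)$. After normalization, the $v_{q,t}$ with $t>0$ small form a segment issuing from $v_E$ in the direction $q$. If $R$ is a rational function with $\ord_ER=0$, then
\begin{equation}\label{monomial}
v_{q,t}(R)=t\ord_q(R|_E)\quad\text{for small }t>0.
\end{equation}

\subsection{Classes}
The $\R$-divisors at infinity on all compactifications, identified under pull-back, embed in a real vector space $\Lt$ with a nondegenerate intersection form. The Hodge index theorem holds there: the form is negative definite on the orthogonal complement of any vector with positive square. Each $v$ with $\al(v)>-\infty$ has a class $Z_v\in\Lt$, and
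\[
Z_v\cdot Z_{v'}=\al(v\wedge v').
\]
On $X$, the class $b_EZ_{v_E}$ is the divisor which has degree $1$ on $E$ and degree $0$ on the other components at infinity. In particular the $Z_{v_E}$ span the divisors at infinity.

\section{Dynamics of polynomial maps}

\subsection{Valuative dynamics}\label{secval}
Let $f=(f_1,f_2)$ be a dominant polynomial map of topological degree $\la_2$. The function
\[
d(f,v)=-\min\{v(f_1),v(f_2),0\}
\]
is continuous and nonincreasing on $V$. Where it is positive, we set $f_*v(P)=v(P\circ f)$ and $f_\bu v=f_*v/d(f,v)\in V$. The map $f_\bu$ is continuous there. If $f_\bu v_E=v_E$, then $f$ induces a nonconstant map $f_E:E\to E$.

The pull-back of divisors extends to an operator $f^*$ on $\Lt$. It has an adjoint $f_*$, and
\[
f_*f^*=\la_2,\qquad f_*Z_v=d(f,v)Z_{f_\bu v}.
\]
Here and below, an expression with the factor $d(f,v)$ is read as $0$ when $d(f,v)=0$.

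\begin{defi}
An \emph{eigenvaluation} of $f$, with \emph{eigenvalue} $\la>0$, is a point $w\in V^+$ such that $f_*w=\la w$ and $\la^2\geq\la_2$.
\end{defi}

The dynamical degree $\la_1=\lim(\deg f^n)^{1/n}$ satisfies $\la_1^2\geq\la_2$ by B\'ezout's theorem. So eigenvaluations exist, by the following result.

\begin{thm}[{\cite{FJ07}, \cite[Proposition 2.3]{FJ11}}]\label{eigen}
There is $w\in V^+$ with $f_*w=\la_1w$.
\end{thm}

\subsection{The basic inequality}\label{secineq}

\begin{lem}\label{hodge}
The form $B(Z,Z')=f_*Z\cdot f_*Z'-\la_2\,Z\cdot Z'$ is positive semidefinite on $\Lt$.
\end{lem}

\begin{proof}
The class $Z_0=Z-\la_2^{-1}f^*f_*Z$ is killed by $f_*$. So it is orthogonal to $f^*Z_{-\deg}$, which has square $\la_2>0$. Hence $0\geq Z_0^2=Z^2-\la_2^{-1}(f_*Z)^2$.
\end{proof}

In the next two lemmas, $w$ is an eigenvaluation with eigenvalue $\la$. For $\al(v)>0$ put
\[
\beta(v)=\al(v\wedge w)^2/\al(v).
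\]
The segment from $w$ to $v$ first descends to $v\wedge w$, and $\beta=\al$ on this part. It then ascends to $v$, with $\al(\,\cdot\wedge w)$ constant. So $\beta$ increases strictly along $(w,v]$, and tends to $\al(w)$ at $w$.

\begin{lem}\label{beta}
If $\al(v)>0$, then $d(f,v)>0$, $\al(f_\bu v)>0$ and $\beta(f_\bu v)\leq\beta(v)$.
\end{lem}

\begin{proof}
Put $a=\al(v)$, $a'=(f_*Z_v)^2$ and $\beta=\beta(v)\geq\al(w)$. The first two claims follow from $a'\geq\la_2a>0$. The Cauchy--Schwarz inequality, first for $B$ and then in $\R^2$, gives
\begin{align*}
\la\,f_*Z_v\cdot Z_w&=\la_2\,Z_v\cdot Z_w+B(Z_v,Z_w)\\
&\leq\sqrt{\la_2a}\,\sqrt{\la_2\beta}+\sqrt{a'-\la_2a}\,\sqrt{(\la^2-\la_2)\beta}\ \leq\ \la\sqrt{a'\beta}.
\end{align*}
Thus $\beta(f_\bu v)=(f_*Z_v\cdot Z_w)^2/a'\leq\beta$.
\end{proof}

\begin{lem}\label{distance}
Put $\mu=\la_2/\la$. Then $d(f^n,v)\dist(f^n_\bu v,w)\leq2\mu^n$ for all $v\in V^+$ and $n\geq1$.
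\end{lem}

\begin{proof}
Suppose that $d=d(f^n,v)>0$, and let $Z=Z_v-d\la^{-n}Z_w$. Then $-Z^2\leq2d\la^{-n}$, because $0\leq\al\leq1$ on $V^+$. Also $-(f^n_*Z)^2=d^2\dist(f^n_\bu v,w)$. Apply Lemma \ref{hodge} to $f^n$.
\end{proof}

\begin{lem}\label{equality}
Let $u\in V^+$ satisfy $f_*u=cu$ with $c>0$. Suppose that $c^2=\la_2$ or $\al(u)=0$. Then, whenever $\al(v)>-\infty$,
\[
d(f^n,v)\,\al(f^n_\bu v\wedge u)=(\la_2/c)^n\,\al(v\wedge u).
\]
If moreover $u=v_E$, then $\deg f_E=\la_2/c$.
\end{lem}

\begin{proof}
We have $B(Z_u,Z_u)=(c^2-\la_2)\al(u)=0$, so $B(Z_u,\cdot)=0$. This means that $f^*Z_u=(\la_2/c)Z_u$. Iterating and intersecting with $Z_v$ gives the first claim. For the second, intersect with $E$ on a compactification where $f$ becomes a morphism to $X$, and use the projection formula.
\end{proof}

\part{The dynamical Mordell--Lang conjecture}

From now on $f$ is defined over $\Qb$, and we write $p_n=f^n(p)$. In this part we reduce Theorem \ref{main} to two statements and prove the first.

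\section{Constraints on the target curve}

\begin{defi}
A \emph{chain} for $f$ consists of a point $p\in\A^2(\Qb)$ with Zariski dense orbit and irreducible curves $C_j\subset\A^2_{\Qb}$, $j\geq0$, such that $f(C_{j+1})\subset C_j$ and each $C_j$ contains infinitely many $p_n$.
\end{defi}

Given a chain, $f$ is dominant, the points $p_n$ are distinct, and the maps $C_{j+1}\to C_j$ are dominant. We fix a number field $K$ over which $f$ and $p$ are defined, and enlarge it when needed. Each $C_j$ has infinitely many $K$-points, so it is defined over $K$.

\begin{lem}\label{chain}
A chain has the following properties.
\begin{enumerate}
\item[(i)] No curve contains $p_n$ for all $n$ in an infinite arithmetic progression. In particular the $C_j$ are distinct.
\item[(ii)] For $n\geq1$ and $i\geq0$, the curves $(C_{nj+i})_{j\geq0}$ and a suitable point form a chain for $f^n$.
\item[(iii)] After finitely many $C_j$ are discarded, their normalizations are all $\A^1$ or all $\Gm$.
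\end{enumerate}
\end{lem}

\begin{proof}
(i) If a curve $D$ contains all $p_{an+b}$, then $D\cup\dots\cup f^{a-1}(D)$ contains almost the whole orbit, which is dense. If $C_{j+a}=C_j$ with $a\geq1$, then $C_j$ is such a curve.

(ii) One of the $f^n$-orbits of $p_0,\dots,p_{n-1}$ has infinite intersection with $C_{nj+i}$ for infinitely many $j$, and hence for all $j$.

(iii) The $p_n$ are $S$-integral for a finite set $S$ of places of $K$. By Siegel's theorem \cite[Part D]{HS}, each normalization is $\A^1$ or $\Gm$. There is no dominant map $\A^1\to\Gm$.
\end{proof}

\begin{thm}\label{two}
There is no chain in which all the normalizations are $\Gm$.
\end{thm}

\begin{thm}\label{one}
There is no chain in which all the normalizations are $\A^1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the orbit and the return set are infinite. Suppose that the orbit is dense, and put $C_0=C$. If $C_j$ contains infinitely many $p_n$, so does some component $C_{j+1}$ of the curve $f^{-1}(C_j)$. This produces a chain, contrary to Lemma \ref{chain}(iii) and Theorems \ref{two} and \ref{one}.

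So for large $N$ the closure of $\{p_n\mid n\geq N\}$ is a curve independent of $N$. The map $f$ permutes its components, and $C$ is one of them. Hence $f^a(C)\subset C$ for some $a\geq1$. The return set is stable under $n\mapsto n+a$, so it is a finite union of progressions.
\end{proof}

\section{Curves with two places at infinity}

The aim of this section is to prove Theorem \ref{two}.

\subsection{Points with integral preimages}

\begin{lem}\label{skolem}
Let $O$ be the ring of integers of a finite extension of $\Q_\ell$, where $\ell$ is an odd prime. Suppose that $f$ has coefficients in $O$ and that $\xi\in\bigcap_{m\geq0}f^m(O^2)$. Then for every $Q\in O[x,y]$, the set $\{n\mid Q(f^n(\xi))=0\}$ is finite or contains an infinite arithmetic progression.
\end{lem}

\begin{proof}
Choose an iterate $F=f^N$ which is idempotent on the finite set $(O/\ell^2)^2$. Then $F(\eta)\equiv\eta\pmod{\ell^2}$ for all $\eta\in F(O^2)$, and in particular for $\eta=\xi$. So the map
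\[
g(z)=\ell^{-1}\bigl(F(\xi+\ell z)-\xi\bigr),\qquad z=(z_1,z_2),
\]
has coefficients in $O$ and is linear modulo $\ell$. Replacing $N$ by a multiple, we may assume that $g\circ g\equiv g\pmod\ell$ as polynomial maps. For each $m$ write $\xi=F^m(\eta)$ with $\eta\in F(O^2)$. Then $\eta\equiv\xi\pmod{\ell^2}$, and therefore $0\in g^m(O^2)$.

For $\psi\in O[z]$ put $\Delta\psi=\psi\circ g-\psi$. The linear operator $\psi\mapsto(\Delta\psi)\circ g$ maps $O[z]$ into $\ell O[z]$. Its $m$-th power is $\psi\mapsto(\Delta^m\psi)\circ g^m$. Evaluating at a preimage of $0$ gives $\Delta^m\psi(0)\in\ell^mO$. Since $\ell^m/m!\to0$, the function
\[
n\longmapsto\psi(g^n(0))=\sum_{m\geq0}\binom nm\Delta^m\psi(0)
\]
is given by a power series converging on $\Z_\ell$. By Strassmann's theorem it is identically zero or has finitely many zeros. For $\psi(z)=Q(f^i(\xi+\ell z))$ with $0\leq i<N$, this function is $Q(f^{Nn+i}(\xi))$.
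\end{proof}

\subsection{Proof of Theorem \ref{two}}
We use the following result.

\begin{thm}[Jelonek \cite{Je}; see also \cite{JL}]\label{jelonek}
A dominant polynomial map $f:\A^2\to\A^2$ is finite over the complement of a curve, possibly empty, each component of which is the image of a polynomial map $\A^1\to\A^2$.
\end{thm}

Let $R$ be an equation of this curve, and let $\sigma_1,\dots,\sigma_r$ parametrize its components. We may take them over $K$.

Consider a chain whose normalizations are $\Gm$. The induced maps $\Gm\to\Gm$ are monomial, so they are bijective on the places at infinity. Enlarge $K$ so that the two places of $C_0$ are rational. Then the same holds for every $C_j$, and we get normalization maps $\phi_j\in K[t,t^{-1}]^2$. Rescale $t$ so that $\phi_j(1)$ is a point of the orbit. Then
\[
f\circ\phi_{j+1}(t)=\phi_j(a_jt^{e_j}),\qquad f^j\circ\phi_j(t)=\phi_0(c_jt^{D_j}),
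\]
where $a_j,c_j\in K^*$, $D_j=e_0\cdots e_{j-1}$ and $c_{j+1}=c_ja_j^{D_j}$. The degree $|e_j|$ of $C_{j+1}\to C_j$ is a residue degree in a field extension of degree $\la_2$. So $1\leq|e_j|\leq\la_2$.

Let $\mathfrak p$ be a prime of $K$, with completed local ring $O$ and residue characteristic $\ell$. A bar denotes reduction modulo $\mathfrak p$. All but finitely many $\mathfrak p$ have the following properties, and we fix one which does.
\begin{enumerate}
\item[(a)] $\ell>\max\{2,\la_2\}$, and $f,p,\phi_0,R,\sigma_i$ are defined over $O$.
\item[(b)] $\phi_0$ is a finite morphism over $O$, and $\bar\phi_0$ is birational onto its image.
\item[(c)] $f$ is finite over the open subset of $\A^2_O$ where $R$ is invertible, and $\{\bar R=0\}$ is the union of the images of the $\bar\sigma_i$.
\end{enumerate}
The point $\phi_0(c_j)$ belongs to the orbit, so $c_j\in O^*$ by (b). Hence $a_j\in O^*$.

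We show by induction that every $\phi_j$ has coefficients in $O$. Assume this for $\phi_j$, and note that $\bar f^j\circ\bar\phi_j$ dominates the curve $\bar\phi_0(\Gm)$. If $\bar R\circ\bar\phi_j=0$, then by (c) some $\bar f^j\circ\bar\sigma_i$ is a dominant map from $\A^1$ to this curve. That is impossible, since its normalization is $\Gm$ by (b). So $R(\phi_j(a_jt^{e_j}))$ has Gauss norm $1$. By the finiteness in (c), the coordinates of $\phi_{j+1}$ are integral over the valuation ring of the Gauss norm. They therefore belong to it, which completes the induction.

Since $\ell\nmid D_j$, the map $t\mapsto t^{D_j}$ is a bijection of $1+\mathfrak pO$. Thus
\[
\phi_0\bigl(c_j(1+\mathfrak pO)\bigr)=f^j\bigl(\phi_j(1+\mathfrak pO)\bigr)\subset f^j(O^2).
\]
Choose $i$ such that $c_j\equiv c_i\pmod{\mathfrak p}$ for infinitely many $j$. The point $\xi=\phi_0(c_i)$ of the orbit lies in $f^j(O^2)$ for these $j$, and hence for all $j$. Lemma \ref{skolem}, applied to an equation of $C_0$, now contradicts Lemma \ref{chain}(i). \qed

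\part{Curves with one place at infinity}

In this part we prove Theorem \ref{one}. We assume that there is a chain with normalization maps $\phi_j:\A^1\to C_j$. By Theorem \ref{eigen}, $f$ has an eigenvaluation. Let $w$ be any eigenvaluation, let $\la$ be its eigenvalue, and put $\mu=\la_2/\la$. We reach a contradiction in Section \ref{secres} if $\la^2=\la_2$, and in Section \ref{secnonres} if $\la^2>\la_2$.

\section{The limit set}

The only branch of $C_j$ at infinity defines the valuation
\[
v_j(P)=-\deg(P\circ\phi_j)/\deg\phi_j,
\]
and $\deg\phi_j=\deg C_j$. A polynomial $P$ is constant on $C_j$ if $v_j(P)\geq0$, and vanishes on $C_j$ if $v_j(P)>0$. Let $P_j$ be an irreducible equation of $C_j$. Let $\Omega\subset V$ be the set of cluster points of $(v_j)$. It is compact and nonempty.

\begin{lem}\label{omega}
We have $f_\bu v_{j+1}=v_j$ and $\Omega\subset V^+$. The map $f_\bu$ is defined on $\Omega$, and $f_\bu\Omega=\Omega$.
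\end{lem}

\begin{proof}
The map $f\circ\phi_{j+1}$ is the composite of $\phi_j$ with a nonconstant polynomial, and $P_{j+1}$ divides $P_j\circ f$. So $f_\bu v_{j+1}=v_j$ and
\[
d(f,v_{j+1})\geq\deg C_j/\deg C_{j+1}\geq1/\deg f.
\]
Continuity and compactness give the last assertion.

For $i\neq j$ we have $v_i(P_j)\leq0$, because $C_i\neq C_j$. By \eqref{branches} this says that $\al(v_i\wedge v_j)\geq0$. Now suppose that $\al(u)<0$, and choose $s<u$ with $\al(s)<0$. The direction of $u$ at $s$ is an open set containing at most one $v_j$. So $u\notin\Omega$.
\end{proof}

The density of the orbit excludes two degenerate situations.

\begin{lem}\label{degenerate}
Let $u\in V^+$ satisfy $f_*u=cu$ with $c>0$.
\begin{enumerate}
\item[(i)] We have $\al(v_j\wedge u)>0$ for all $j$.
\item[(ii)] If $\al(u)>0$, then $c>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $\al(u)=0$ and $u\leq v_j$, and \eqref{branches} gives $u(P_j)=0$. Consider the ring $A=\{Q\mid u(Q)\geq0\}$. Each $Q\in A$ is constant on $C_j$, so $Q=a+P_jQ'$ with $a\in\C$ and $Q'\in A$. By induction on the degree, $A=\C[P_j]$. Since $A$ is stable under $f^*$, we get $P_j\circ f\in\C[P_j]$. So $(P_j(p_n))_n$ is an orbit of a polynomial in one variable. It passes through $0$ twice, hence along an infinite progression. This contradicts Lemma \ref{chain}(i).

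(ii) By \eqref{branches}, $u(Q)\leq-\al(u)\deg Q$ for $Q\neq0$. So the spaces $\{Q\mid u(Q)\geq-N\}$, $N\geq0$, have finite dimension. If $c\leq1$, the injective map $f^*$ preserves each of them, so $f$ is an automorphism. Apply Lemma \ref{skolem} with $\xi=p$, at an odd prime where $f$, $f^{-1}$ and $p$ are integral. This again contradicts Lemma \ref{chain}(i).
\end{proof}

\section{Dynamics near an eigenvaluation}

The aim of this section is the following statement.

\begin{pro}\label{notlimit}
The eigenvaluation $w$ does not belong to $\Omega$.
\end{pro}

We deduce it from three lemmas, which are proved afterwards.

\begin{lem}\label{finitedir}
If the $v_j$ lie in finitely many directions at $w$, then $w\notin\Omega$.
\end{lem}

\begin{lem}\label{converge}
If $\la^2>\la_2$ and $w\in\Omega$, then $v_j\to w$.
\end{lem}

\begin{lem}\label{moebius}
Suppose that $w=v_E$, $\la>1$ and $\deg f_E=1$. Then it is impossible that, for all large $j$, the centers of the $v_j$ are pairwise distinct points $q_j\in E$ with $f_E(q_{j+1})=q_j$.
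\end{lem}

\begin{proof}[Proof of Proposition \ref{notlimit}]
Suppose that $w\in\Omega$. By Lemma \ref{finitedir}, the $v_j$ occupy infinitely many directions at $w$. So $w=v_E$ is divisorial, and some $v_j$ lies above $w$. Lemma \ref{degenerate} gives $\al(w)>0$ and then $\la>1$.

Let $X$ be obtained from $\PP^2$ by blowing up the successive centers of $w$ until $E$ appears. Some $C_j$ meets $E$, so these centers lie on its branch at infinity and are algebraic. Blow up further to get a compactification $X'$ on which $f$ becomes a morphism $X'\to X$. We may assume that $X$, $X'$ and $E$ are defined over $K$. Let $I\subset E$ be the finite set of nodes of $X'\setminus\A^2$ on $E$, and let $q_j\in E$ be the direction of $v_j$.

Suppose that the center of $v_j$ on $X'$ lies in $E$, as is the case when $q_j\notin I$. Then $q_j$ is the only point at infinity of the closure of $C_j$ in $X'$. Hence
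\begin{equation}\label{centers}
q_j\in E(K),\qquad\text{and}\qquad f_E(q_j)=q_{j-1}\ \text{ if }j\geq1.
\end{equation}
So every $q_j\notin I$ is a $K$-point whose $f_E$-orbit meets $I\cup\{q_0\}$. If $\deg f_E\geq2$, these points have bounded canonical height, and they are finite in number by Northcott's theorem. Therefore $\deg f_E=1$.

If $\la^2=\la_2$, Lemma \ref{equality} would give $\deg f_E=\la>1$. So $\la^2>\la_2$, and $v_j\to w$ by Lemma \ref{converge}. Then for all large $j$ the center of $v_j$ on $X'$ lies in $E$, and \eqref{centers} holds. These $q_j$ form an infinite orbit of $f_E^{-1}$, so they are pairwise distinct. This contradicts Lemma \ref{moebius}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{finitedir}]
If $w$ is maximal in $V$, put $\Sigma=\{-\deg\}$. Otherwise let $\Sigma$ be a finite set of divisorial valuations which contains $-\deg$, a point above $w$, and a point in each direction occupied by the $v_j$. Let $\Gamma$ be the convex hull of $\Sigma\cup\{w\}$, let $r:V\to\Gamma$ be the retraction, and put $r_j=r(v_j)$. Then $r_j\leq v_j$ and $r_j\neq w$. We claim that there is a finite set $F\subset\Gamma$ such that
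\begin{equation}\label{retract}
r_{j+1}\notin F\quad\Longrightarrow\quad r_j\in[w,f_\bu r_{j+1}].
\end{equation}

For $s\in\Sigma$, write the divisor $f^*Z_s$ as a finite sum $\sum c_iZ_{s_i}$. Then
\[
d(f,v)\,\al(f_\bu v\wedge s)=\sum c_i\,\al(v\wedge s_i).
\]
This holds when $\al(v)>-\infty$, and by continuity for $v=v_{j+1}$. Let $F$ consist of all the points $r(s_i)$, for all $s\in\Sigma$. If $r_{j+1}\notin F$, then $v_{j+1}\wedge s_i=r_{j+1}\wedge s_i$, so the left side takes the same value at $v_{j+1}$ and at $r_{j+1}$. Taking $s=-\deg$ gives $d(f,r_{j+1})=d(f,v_{j+1})>0$, and hence $f_\bu r_{j+1}\leq v_j$. If $w$ is maximal, then $r_j=v_j\wedge w$ and \eqref{retract} follows. Otherwise $\Gamma$ is the convex hull of $\Sigma$, and $v_j\wedge s=f_\bu r_{j+1}\wedge s$ for all $s\in\Sigma$. So $r_j=r(f_\bu r_{j+1})$, which also gives \eqref{retract}.

Choose $\varepsilon>0$ so small that the set
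\[
U=\{s\in\Gamma\setminus\{w\}\mid\al(s)>0,\ \beta(s)<\al(w)+\varepsilon\}
\]
avoids $F\cup\{r_0\}$. By \eqref{retract}, Lemma \ref{beta} and the monotonicity of $\beta$, if $r_{j+1}\in U$ then $r_j\in U$. So no $r_j$ lies in $U$. On the other hand, any $r_j$ close enough to $w$ would lie in $U$. This is clear if $\al(w)>0$. If $\al(w)=0$, such an $r_j$ lies below $w$ by Lemma \ref{degenerate}(i), and then $\beta(r_j)=\al(r_j)>0$. As $r$ is continuous, $w\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{converge}]
Fix $\kappa$ with $\mu<\kappa<\la$. The set $W=\{v\mid d(f,v)>\kappa\}$ is an open neighborhood of $w$. Suppose that $u_0,u_1,\ldots\in\Omega$ satisfy $f_\bu u_{n}=u_{n-1}$ and $u_n\in\overline W$ for all $n\geq1$. Lemma \ref{distance} gives $\dist(u_0,w)\leq2(\mu/\kappa)^n$ for all $n$, so $u_0=w$.

Suppose that $J=\{j\mid v_j\notin W\}$ is infinite. Since $w\in\Omega$ is a fixed point, $J$ has arbitrarily long gaps. Choose $j_i\in J$ tending to infinity with $v_{j_i+1},\dots,v_{j_i+i}\in W$. A cluster point in $V^{\N}$ of the sequences $(v_{j_i+n})_{n\geq0}$ is a sequence $(u_n)$ as above with $u_0\notin W$. This is a contradiction.

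So $J$ is finite and $\Omega\subset\overline W$. As $f_\bu\Omega=\Omega$, every point of $\Omega$ begins such a sequence $(u_n)$. Hence $\Omega=\{w\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moebius}]
Assume that the $q_j$ are as stated. Choose $z\in\C(x,y)$ restricting to a coordinate on $E$ in which $f_E$ is an affine map $T$. For large $j$ the numbers $\zeta_j=z(q_j)$ are finite and distinct, and $T\zeta_{j+1}=\zeta_j$. We first show that the curves $\{\zeta_j\}\times C_j$ lie on a surface in $\A^3$.

The divisor of a given $R\in\C(x,y)^*$ has no component other than $E$ through $q_j$ when $j$ is large. Hence
\begin{equation}\label{generic}
v_j(R)=w(R)\quad\text{for all large }j.
\end{equation}
In particular $d(f,v_j)=\la$ for large $j$. The function $z\circ f-T\circ z$ vanishes on $E$, so its $w$-value is at least $1/b$, where $b=b_E$. Since $T\circ z-\zeta_j$ is a nonzero constant multiple of $z-\zeta_{j+1}$, we get
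\begin{equation}\label{slope}
v_{j+1}(z-\zeta_{j+1})\geq\min\{1/b,\ \la\,v_j(z-\zeta_j)\}
\end{equation}
for large $j$. Now $v_j(z-\zeta_j)>0$ and $\la>1$, so eventually $v_j(z-\zeta_j)\geq1/b$. Fix $n$ with $\la^n>2b^2$, and put $z'=T^{-n}\circ z\circ f^n$. Then $z'|_E=z|_E$, and for large $j$
\begin{equation}\label{close}
v_j(z'-\zeta_j)=\la^nv_{j-n}(z-\zeta_{j-n})>2b.
\end{equation}

The field $\C(z')$ maps isomorphically onto the residue field $\C(E)$ of $w$. So the quotient
\[
\{R\in\C(x,y)\mid w(R)\geq-2b\}\,/\,\{R\mid w(R)>0\}
\]
has dimension $2b^2+1$ over $\C(z')$. There are $2b^2+3b+1$ monomials in $x,y$ of degree at most $2b$. Hence there is a nonzero polynomial $P(\zeta,x,y)$, of degree at most $2b$ in $(x,y)$, with $w(P(z',x,y))>0$. By \eqref{generic} and \eqref{close}, $v_j(P(\zeta_j,x,y))>0$ for large $j$. Thus $P$ vanishes on $\{\zeta_j\}\times C_j$.

For large $i$, the Zariski closure $Y$ of $\bigcup_{j\geq i}\{\zeta_j\}\times C_j$ is independent of $i$, and we have shown that $Y\neq\A^3$. Each component of $Y$ contains infinitely many of these curves, so it is a surface which dominates $\A^2$. Let $Q(\zeta,x,y)$ be a reduced equation of $Y$. Its coefficients as a polynomial in $\zeta$ have no common factor, so they have finitely many common zeros. Choose $m_0$ such that $Q(\,\cdot\,,p_m)\neq0$ for all $m\geq m_0$.

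The map $T\times f$ sends $Y$ into itself. Therefore
\[
Q(T\zeta,f(x,y))=G(x,y)\,Q(\zeta,x,y),
\]
where the polynomial $G$ is independent of $\zeta$ for reasons of degree. For $m\geq m_0$ we have $G(p_m)\neq0$. So $Q(\zeta_j,p_{m+1})=0$ implies $Q(\zeta_{j+1},p_m)=0$. Fix a large $j$. For each of the infinitely many $m\geq m_0$ with $p_m\in C_j$, we obtain $Q(\zeta_{j+m-m_0},p_{m_0})=0$. The nonzero polynomial $Q(\,\cdot\,,p_{m_0})$ then has infinitely many roots, which is absurd.
\end{proof}

\section{The resonant case $\la^2=\la_2$}\label{secres}

We show that $\Omega$ contains an eigenvaluation of $f^2$. Such a point is a cluster point of $(v_{2j})$ or of $(v_{2j+1})$. By Lemma \ref{chain}(ii), this contradicts Proposition \ref{notlimit} for $f^2$.

\subsection{A metric which is not expanded}
Put $\theta(v)=\al(v\wedge w)$ and $V'=\{v\in V^+\mid\theta(v)>0\}$. This set contains $V^+\setminus\{w\}$, so it contains $\Omega$ by Proposition \ref{notlimit}. By Lemma \ref{equality},
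\begin{equation}\label{theta}
d(f^n,v)\,\theta(f^n_\bu v)=\la^n\theta(v).
\end{equation}
Together with Lemma \ref{hodge}, this shows that $f_\bu$ maps $V'$ into itself. It also shows that a point of $V'$ fixed by $f^n_\bu$ is an eigenvaluation of $f^n$ with eigenvalue $\la^n$. For $v,v'\in V'$ put
\[
\hat Z_v=Z_v/\theta(v),\qquad\tau(v)=\hat Z_v^2,\qquad\delta(v,v')=-(\hat Z_v-\hat Z_{v'})^2.
\]
By \eqref{theta}, $f_*\hat Z_v=\la\hat Z_{f_\bu v}$. So Lemma \ref{hodge} gives
\begin{equation}\label{lipschitz}
\tau(f_\bu v)\geq\tau(v),\qquad\delta(f_\bu v,f_\bu v')\leq\delta(v,v').
\end{equation}

The function $\tau=\al/\theta^2$ equals $1/\beta$ where $\al>0$. It decreases strictly along each segment $(w,v]$. Define $m$ by $[w,v]\cap[w,v']=[w,m]$. Then $\hat Z_v\cdot\hat Z_{v'}=\tau(m)$. Indeed, if $v\wedge w=v'\wedge w$, then $m=v\wedge v'$ and $\theta$ has the same value at $v$, $v'$ and $m$. If, say, $v\wedge w<v'\wedge w$, then $m=v'\wedge w$ and both sides equal $1/\theta(v')$. Thus $\delta(v,v')=2\tau(m)-\tau(v)-\tau(v')$, and so
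\begin{equation}\label{between}
\delta(v,v')\geq\tau(v)-\tau(v'),\quad\text{with equality if and only if }v\in[w,v'].
\end{equation}

\subsection{A segment of periodic points}
The function $\tau$ is upper semicontinuous on $\Omega$. So it attains its maximum on a nonempty compact set $M$, and $f_\bu M\subset M$ by \eqref{lipschitz}. For $u\in M$ and $s\in(w,u]$ we have
\[
\tau(s)-\tau(u)\leq\tau(f_\bu s)-\tau(f_\bu u)\leq\delta(f_\bu s,f_\bu u)\leq\delta(s,u)=\tau(s)-\tau(u).
\]
Equality holds throughout. By \eqref{between},
\begin{equation}\label{isometry}
f_\bu\text{ maps }(w,u]\text{ into }(w,f_\bu u]\text{ and preserves }\tau\text{ there}.
\end{equation}

Choose $u$ in a minimal nonempty closed invariant subset of $M$, so that $u$ is recurrent. Let $s\in(w,u)$. For some $n\geq1$, the points $f^n_\bu u$ and $u$ lie in the same direction at $s$. Then $s\in(w,f^n_\bu u]$, and \eqref{isometry} gives $f^n_\bu s=s$. So every point of $(w,u)$ is periodic.

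\subsection{The periods are at most two}
Suppose that $s\in(w,u)$ has exact period $n\geq3$, and put $g=f^n$ and $\Lambda=\la^n$. By \eqref{isometry}, the three points $s$, $f_\bu s$, $f^2_\bu s$ have the same value of $\tau$, and $g_\bu$ fixes pointwise the segments joining them to $w$. None of the three lies between the other two. So their convex hull is a tripod in $V^+$, on which $g_*v=\Lambda v$.

The center of the tripod is a divisorial valuation $v_E$. It has points of $V^+$ strictly above it, so $\al(v_E)>0$. Lemmas \ref{degenerate}(ii) and \ref{equality}, applied to $g$, give $\deg g_E=\Lambda>1$.

Let $q\in E$ be the direction of one of the three legs. Let $z$ be a rational function which restricts to a coordinate on $E$ vanishing at $q$. For small $t$ we have $v_{q,t}(z\circ g)=\Lambda v_{q,t}(z)$. By \eqref{monomial}, $g_E$ has local degree $\Lambda$ at $q$. The Riemann--Hurwitz formula now gives $3(\Lambda-1)\leq2\Lambda-2$, which is false.

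Hence $f^2_\bu$ fixes $(w,u)$ pointwise, and by continuity it fixes $u$. So $u\in\Omega$ is an eigenvaluation of $f^2$, as required. \qed

\section{The non-resonant case $\la^2>\la_2$}\label{secnonres}

Here $\la>1$, $\mu<\la$ and $\mu^2<\la_2$.

\subsection{The limit set is a point}
By Proposition \ref{notlimit}, $\dist(\,\cdot\,,w)$ has a positive lower bound on $\Omega$. Lemma \ref{distance} then gives $d(f^n,u)=O(\mu^n)$ for $u\in\Omega$. For $u,u'\in\Omega$, Lemma \ref{hodge} yields
\[
\la_2^n\,(Z_u+Z_{u'})^2\leq(f^n_*Z_u+f^n_*Z_{u'})^2=O(\mu^{2n}).
\]
So $\al(u)+2\al(u\wedge u')+\al(u')\leq0$. The three terms are nonnegative, so they vanish, and $u=u\wedge u'=u'$. Thus $\Omega=\{u\}$, where $\al(u)=0$ and $f_*u=cu$ for some $c>0$.

\subsection{A recursive inequality}
In this section put $\theta(v)=\al(v\wedge u)\in[0,1]$. Since $u\neq w$, the number $\eta=\theta(w)$ is positive. Lemma \ref{equality} with $v=w$ shows that $c=\mu$. So that lemma reads
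\[
d(f^n,v)\,\theta(f^n_\bu v)=\la^n\theta(v).
\]
We deduce that for all $v\in V$,
\begin{equation}\label{bounds}
\la^n\theta(v)\leq d(f^n,v)\qquad\text{and}\qquad\eta\,d(f^n,v)\leq\la^n\theta(v)+2\mu^n.
\end{equation}
The first inequality follows from $\theta\leq1$ and continuity. For $v\in V^+$, the second follows from Lemma \ref{distance}, because $\eta\leq\theta(f^n_\bu v)+\dist(f^n_\bu v,w)$. In general, replace $v$ by $v\wedge u\in V^+$. This does not change $\theta$ and does not decrease $d(f^n,\cdot)$.

Put $g=f^n$ and $\rho=\eta\la^n/2$, with $n$ so large that $\rho>\max\{2,\mu^n\}$ and $\rho^2\geq2\la^n\mu^n$. By \eqref{bounds},
\begin{equation}\label{recursive}
d(g^2,v)\geq\la^{2n}\theta(v)\geq2\rho\,d(g,v)-\rho^2\qquad\text{for all }v\in V.
\end{equation}

\subsection{Heights}
Choose a compactification over $\Qb$ on which $g^0$, $g^1$ and $g^2$ extend to morphisms to $\PP^2$. The pull-back of the line at infinity by $g^i$ is $L_i=\sum_Eb_E\,d(g^i,v_E)E$. By \eqref{recursive}, the $\R$-divisor $L_2-2\rho L_1+\rho^2L_0$ is effective and supported at infinity. Its height is therefore bounded below on $\A^2(\Qb)$ \cite[Theorem B.3.2]{HS}. Let $h$ be the Weil height on $\PP^2$, and put $H=h\circ g-\rho h$. We have shown that there is $A>0$ with
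\[
H(g(\xi))\geq\rho H(\xi)-A\qquad\text{for all }\xi\in\A^2(\Qb).
\]
As $\rho>2$, the map $g$ sends the set $\{H>A\}$ into itself.

Since $v_j\to u$ and $d(g,u)=\mu^n<\rho$, we can fix $j$ with $d(g,v_j)<\rho$. On the other hand, $\theta(v_j)>0$ by Lemma \ref{degenerate}(i), and $d(g^i,v_j)\geq\la^{ni}\theta(v_j)$ for all $i$. As $\rho<\la^n$, we can fix $i$ with $d(g^{i+1},v_j)>\rho\,d(g^i,v_j)$.

For each $m$ we have $d(g^m,v_j)=\deg(g^m\circ\phi_j)/\deg\phi_j$, and so
\[
h(g^m(\xi))=d(g^m,v_j)\,h(\xi)+O_m(1)\qquad\text{for }\xi\in C_j(\Qb).
\]
Therefore $H(\xi)\to-\infty$ and $H(g^i(\xi))\to+\infty$ as $h(\xi)\to\infty$ on $C_j$.

Some $g$-orbit contained in $\{p_m\}$ meets $C_j$ in infinitely many points. Their heights tend to infinity by Northcott's theorem. By the second limit this orbit enters $\{H>A\}$, and it then stays there. By the first limit it has infinitely many points with $H<0$. This contradiction completes the proof of Theorem \ref{one}, and with it that of Theorem \ref{main}. \qed

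\end{document}
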